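# A recursion for the semi-inducibility of the alternating 4-cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I(AC_4,\beta)$ be the largest asymptotic density of alternating 4-cycles in a red/blue complete graph of red density $\beta$. For $0<\beta\le1/2$ its value was known only when $1/\beta$ is an integer. Balogh, Lidický, Mubayi, Pfender and Volec asked whether a certain disjoint union of cliques is optimal at the remaining densities. We show that it never is. We then describe all extremal graph limits whenever $1/\beta$ lies within an absolute constant of an integer. Each is a disjoint union of equal cliques and the complement of an extremal graph limit for another density. This recursion can be arbitrarily deep. It determines $I(AC_4,\beta)$ on infinitely many intervals, and shows that this function has infinitely many singular points in every interval $(1/(k+1),1/k)$ with $k\ge2$.

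## 1 Introduction

How often can a fixed pattern occur in a large graph of given edge density? For cliques, the two extremes are given by the Kruskal–Katona theorem and by the clique density theorem [11, 12]. Basit, Granet, Horsley, Kündgen and Staden [3] introduced the *semi-inducibility* problem, in which the pattern prescribes some edges (red) and some non-edges (blue) and leaves the other pairs free. We study the alternating 4-cycle $AC_4$.

**Definition 1.** Let $(\#AC_4,G)$ count the sequences $u,v,w,x$ of distinct vertices with $uv,wx\in E(G)$ and $vw,xu\notin E(G)$. Let $I(\beta)=I(AC_4,\beta)$ be the supremum of $\limsup(\#AC_4,G_n)/n^4$ over all sequences of $n$-vertex graphs $G_n$ whose edge density tends to $\beta$.

Without a density constraint, the problem is now solved for all non-complete four-vertex patterns, by Bodnár and Pikhurko [4] and Deng [5]. Much less is known at fixed density. Balogh, Lidický, Mubayi, Pfender and Volec [2] found the profile of the alternating 3-edge path, and Deng and Hou [6] completed that of the star with two red edges and one blue edge. For induced patterns see [1, 7].

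Determining $I(\beta)$ is Problem 9.3 of [3]. Since $I(\beta)=I(1-\beta)$, we may take $\beta\le1/2$. It is proved in [2] that $I(\beta)\le\beta^2(1-\beta)$, with equality when $1/\beta$ is an integer. For the other densities, put $k=\lceil1/\beta\rceil$ and take $k-1$ disjoint cliques of relative size $x$ and one of relative size $y<x$, where
$$(k-1)x+y=1,\qquad (k-1)x^2+y^2=\beta .$$
Question 1 of [2] asks whether this construction is optimal, as its complement is for minimizing triangles. Its value is $\beta^2-(k-1)x^4-y^4$. The answer is negative at every density that was open.

**Theorem 1.1.** *If $0<\beta<1/2$ and $1/\beta$ is not an integer, then*
$$I(\beta)\ \ge\ \beta^2-(k-1)x^4-y^4+2x^2y^2\Big(\frac{x-y}{x+y}\Big)^4 .$$

There is also a simple regular counterexample. Take a clique on $2/5$ of the vertices and a balanced complete tripartite graph on the rest. This graph has density $2/5$ and gives
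$$I(2/5)\ge 2\cdot\frac4{25}\cdot\frac6{25}+\Big(\frac35\Big)^4\frac2{27}=0.0864 .$$
Hence the numerical upper bounds $0.08594\ldots$ (all graphs) and $0.08409\ldots$ (regular graphs) quoted in the text of [2, Section 4] cannot be correct. The example is consistent with the bound $0.087412$ plotted there.

Our main result identifies the true structure on both sides of every density $1/k$. We state it for graphons, calling a graphon *extremal* if it attains $I$ at its own density. Throughout the paper, **a complete bipartite component with both sides of size $x$ counts as two cliques of size $x$**. Exchanging one for the other changes neither the edge density nor the density of $AC_4$.

**Theorem 1.2.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $\beta<1/2$ and $1/\beta=k\pm r$, where $k$ is an integer and $0<r<\varepsilon$. Put $n=\lceil1/\beta\rceil-2$. Then every extremal graphon of density $\beta$ is the disjoint union of $n$ equal cliques and the complement of an extremal graphon of some density $\gamma<1/2$. Consequently*
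$$I(\beta)=\max_x\big\{\beta^2-nx^4-s^4(1-\gamma)^2+s^4I(\gamma)\big\},\qquad s=1-nx,\quad \gamma=1-\frac{\beta-nx^2}{s^2},\tag{1}$$
*where $x$ ranges over the values in $(0,1/n)$ with $0\le\gamma\le1/2$. Moreover, uniformly in $k$:*

*(i) if $1/\beta=k+r$, then $\gamma=r+O(r^2)$ and*
$$I(\beta)=\beta^2(1-\beta)-\beta^4\Big(r-\frac{k-1}{k}r^2+O(r^3)\Big);$$

*(ii) if $1/\beta=k-r$, then $\gamma=1/2-\Theta(r)$ and*
$$I(\beta)=\beta^2(1-\beta)-\beta^4\Big(3r-\frac{4(k-2)}{\sqrt{k(k-1)}}\,r^{3/2}+O(r^2)\Big).$$

For a regular graph, removing cliques and then complementing is a step of the Euclidean algorithm on the red and blue degrees. Theorem 1.2 is thus a perturbed continued fraction expansion. The next result shows that arbitrarily long expansions occur.

**Definition 2.** A graphon has *type $(k)$* if it is a disjoint union of $k$ equal cliques. It has *type $(k_0,\dots,k_\ell)$* if it is the disjoint union of $k_0-1$ equal cliques and the complement of a graphon of type $(k_1,\dots,k_\ell)$.

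**Theorem 1.3.** *For every $\ell\ge1$ there is $K$ such that the following holds for all integers $k_0\ge2$ and $k_1,\dots,k_\ell\ge K$. There is an interval of densities of positive length, on which $1/\beta=k_0+1/k_1+O(k_1^{-2})$, such that every extremal graphon with density in this interval has type $(k_0,\dots,k_\ell)$.*

For example, on the interval of type $(k,j)$ the extremal graphons consist of $k-1$ cliques and a balanced complete $j$-partite graph. There
$$I(\beta)=\beta^2-(k-1)x^4-\Big(1-\frac2j+\frac1{j^3}\Big)s^4,\tag{2}$$
where $s=1-(k-1)x$ and $x$ is the larger root of $(k-1)x^2+(1-1/j)s^2=\beta$.

In the clique density theorem, one algebraic formula holds between consecutive Turán densities. That fails here.

**Corollary 1.4.** *For every $k\ge2$, there are infinitely many points of $(1/(k+1),1/k)$ at which $I$ is not analytic.*

These results do not determine the whole profile. We do not compute $\varepsilon$, and the density $\gamma$ in (1) may fall outside the range of Theorem 1.2. We expect the restriction on $r$ to be unnecessary.

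**Conjecture 1.** *Equation (1) holds for every $\beta\in(0,1/2)$ with $1/\beta\notin\mathbb N$.*

| Density | Extremal graphons | Reference |
|---|---|---|
| $1/\beta=k$ | $k$ equal cliques | [2] and Section 3 |
| $1/\beta\notin\mathbb N$ | never the construction of [2] | Theorem 1.1 |
| $k<1/\beta<k+\varepsilon$ | $k-1$ cliques $\cup$ complement of an extremal graphon | Theorem 1.2(i) |
| $k-\varepsilon<1/\beta<k$ | $k-2$ cliques $\cup$ complement of an extremal graphon | Theorem 1.2(ii) |
| infinitely many intervals | type $(k_0,\dots,k_\ell)$, for any $\ell$ | Theorem 1.3 |

*Table 1: Extremal graphons for $\beta\le1/2$.*

Two ideas come from the triangle problem. Modifying only the last two parts is suggested by the extremal family described by Pikhurko and Razborov [10]. Taking variations at a density where the proposed bound fails the most is Razborov's method [11]. Theorem 1.2(ii) can be compared with the theorem of Lovász and Simonovits [8] for densities just above a Turán density. A related decomposition into complete blocks and a bounded remainder was found by Wanless [13] for regular bipartite graphs of maximum permanent.

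Section 2 fixes notation and proves Theorem 1.1. Section 3 derives the variational conditions. The two cases of Theorem 1.2 are proved in Sections 4 and 5. Section 6 proves Theorem 1.3 and Corollary 1.4.

## 2 Disjoint cliques

A graphon is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $\Omega$ is an atomless measure space of any finite *mass* $|\Omega|$. We ignore null sets. Put
$$d_u=\int W(u,v)\,dv,\qquad p_u=\int W(u,v)d_v\,dv,\qquad e(S,T)=\int_S\int_TW,$$
$$e(W)=\int d_u\,du,\qquad P=\int d_up_u\,du,\qquad C=\operatorname{tr}W^4,\qquad F=2P-C .$$
Thus $P$ counts walks of length three, $C$ counts closed walks of length four, and $C\le P$. By inclusion–exclusion, the measure of labelled alternating 4-cycles is $e(W)^2-F(W)$.

Every sequence of growing graphs has a subsequence whose subgraph densities converge to those of a graphon of mass 1, and every such graphon is a limit of graphs [9]. Hence
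$$H(\beta):=\beta^2-I(\beta)$$
is the minimum of $F$ over graphons with mass 1 and $e(W)=\beta$. Mixing $W$ with the constants 0 and 1 shows that $H$ is continuous.

A graphon of any mass is extremal exactly when it minimizes $F$ for its values of $|\Omega|$ and $e(W)$. The function $F$ is additive over disjoint unions and homogeneous of degree four in the measure. For mass 1,
$$F(1-W)=1-2e(W)+F(W).\tag{3}$$
So the complement of an extremal graphon is extremal, and so is any union of its components.

Call $W$ *normalized* if $|\Omega|=e(W)=N$. Its average degree is then 1 and its density is $1/N$. Its *excess* is $F-N$, and $E(N)$ denotes the least possible excess. By scaling,
$$H(\beta)=\beta^3+\beta^4E(1/\beta).\tag{4}$$
Integrating $d_ud_v\ge1+\ln d_u+\ln d_v$ against a normalized $W$ gives
$$F-N\ \ge\ P-N\ \ge\ 2\int(d\ln d-d+1)\ \ge\ 0.\tag{5}$$
If $N=k+r$ with $0\le r<1$, then $k-1$ unit cliques together with the constant graphon $1/(1+r)$ of mass $1+r$ have excess $r$. Hence $0\le E\le1$ and $E(k)=0$.

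**Proof of Theorem 1.1.** Consider the part of the construction formed by one clique of size $x$ and the clique of size $y$. It has mass $s=x+y$, its complement has density $\gamma=2xy/s^2<1/2$, and its alternating 4-cycles have measure $s^4\gamma^2/2$.

Replace this part by two cliques of size $s/2$ with the constant value $1-2\gamma$ between them. The mass and the number of edges are unchanged. Scaled to mass 1, the new complement has $P=\gamma^3$ and $C=2\gamma^4$. So $F$ decreases by
$$s^4\big(\gamma^2-2\gamma^3+2\gamma^4-\gamma^2/2\big)=\frac{s^4\gamma^2(1-2\gamma)^2}{2}=2x^2y^2\Big(\frac{x-y}{x+y}\Big)^4.\qquad\square$$

## 3 Extremal graphons

In this section we collect the tools used on both sides of $1/k$.

**Lemma 3.1.** *Every extremal graphon takes only the values 0 and 1.*

*Proof.* Otherwise, for some $\zeta>0$, the pairs with $\zeta\le W\le1-\zeta$ have positive measure, so they span a positive measure of 4-cycles. Choose disjoint sets $Z_1,\dots,Z_4$ such that those cycles whose $i$th vertex lies in $Z_i$ still have positive measure. On $Z_i\times Z_{i+1}$, let $\Delta(u,v)$ be $(-1)^i$ times the measure of these cycles through $uv$. Extend $\Delta$ symmetrically and by zero, and scale it so that $|\Delta|\le\zeta$.

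The graphons $W\pm\Delta$ have the same degrees as $W$, so their values of $P$ average to $P(W)$. Since $\operatorname{tr}W^4$ is strictly convex, one of them has smaller $F$. $\square$

We can therefore speak of the neighborhood $\Gamma_u$ of a vertex $u$, and
$$F=\iint|\Gamma_u\cap\Gamma_z|\,|\Gamma_u\cup\Gamma_z|\,du\,dz .$$
Let $D_u$ be the measure of walks of length three from $u$ that end outside $\Gamma_u$. Then $\int D=P-C$, and
$$D_u=\int|\Gamma_u\cap\Gamma_z|\,|\Gamma_z\setminus\Gamma_u|\,dz=\int_{v\notin\Gamma_u}e(\Gamma_u,\Gamma_v)\,dv .$$

If the excess is zero, then $d\equiv1$ by (5), and $D\equiv0$. Any two neighborhoods are then equal or disjoint. So the extremal graphons of density $1/k$ are those of type $(k)$.

**Lemma 3.2.** *Let $W$ be a normalized extremal graphon of mass $N\ge2$. Suppose that $\lambda_-\le\lambda_+$ and that*
$$E(N+t)\ge E(N)+\min\{\lambda_-t,\lambda_+t\}$$
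*for all small $|t|$. Then there is $\lambda\in[\lambda_-,\lambda_+]$ such that, with*
$$\kappa=\frac{1-\lambda}2+\frac{E(N)}N,\qquad\tau=1+\kappa+\frac{E(N)}N,$$
*the function*
$$\phi(S)=\kappa-\tau|S|+\int|S\cap\Gamma_z|\,|S\cup\Gamma_z|\,dz$$
*is non-negative on all measurable sets and vanishes on every neighborhood.*

*Proof.* After normalization, a graphon has mass $|\Omega|^2/e$ and excess $F(|\Omega|/e)^4-|\Omega|^2/e$. Add a small mass of new vertices with neighborhood $S$. These two quantities change at the rates
$$\dot N=2-2|S|,\qquad \dot E=4\int|S\cap\Gamma_z||S\cup\Gamma_z|\,dz+\frac{4F}N(1-2|S|)-\dot N .$$
Several such additions can be made at once. So the convex cone generated by the vectors $(\dot N,\dot E)$ avoids the open convex cone $\{\dot E<\min(\lambda_-\dot N,\lambda_+\dot N)\}$. A separating line has some slope $\lambda\in[\lambda_-,\lambda_+]$, and $0\le\dot E-\lambda\dot N=4\phi(S)$. Finally, $\int\phi(\Gamma_u)\,du=F-(\tau-\kappa)N=0$. $\square$

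We record some consequences. Put $w_v=\tau-p_v$ and $w(S)=\int_Sw$. Also put
$$\operatorname{dist}(v,T)=\int_T|\Gamma_v\triangle\Gamma_z|\,dz,\qquad \operatorname{dist}(S,T)=\int_S\operatorname{dist}(v,T)\,dv .$$
Splitting $S\cup\Gamma_z$ into $\Gamma_z$ and $S\setminus\Gamma_z$ gives
$$\phi(S)=\kappa-w(S)+\tfrac12\operatorname{dist}(S,S).\tag{6}$$
Splitting it instead into $S$ and $\Gamma_z\setminus S$, with $S=\Gamma_u$, gives
$$d_uw_u=\kappa+D_u .\tag{7}$$
Since $\Gamma_u$ minimizes (6), adding or removing a small set shows that
$$g(u,v):=\operatorname{dist}(v,\Gamma_u)-w_v=d_ud_v+p_u+p_v-2e(\Gamma_u,\Gamma_v)-\tau\quad\begin{cases}\le0&\text{on edges,}\\ \ge0&\text{on non-edges.}\end{cases}\tag{8}$$
Suppose that $\kappa>0$. By (7), a complete bipartite component has equal sides, and the size of any clique component is a root of
$$q(t)=t^3-\tau t+\kappa .$$

From now on, all estimates are uniform in $N$, in $k$ and in the vertices. We write $m_u=1-d_u$.

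**Lemma 3.3.** *Consider a sequence of graphons as in Lemma 3.2, with $0<\kappa\le2$ and excess at most $\rho$, where $0<\rho\to0$.*

*(a) We have $d=O(1)$ and $\int m^2=O(\rho)$, and*
$$p=d+o(1),\qquad w=\kappa+m+o(1),\qquad D=m(d-\kappa)+o(1).$$

*(b) There are disjoint sets $U_i$, each of measure $1+o(1)$, that cover all but $o(1)$ of $\Omega$. There is an involution $i\mapsto i'$ such that $|\Gamma_u\triangle U_{i'}|=o(1)$ for all $u\in U_i$.*

*(c) For every vertex $u$, the numbers $t_i=|\Gamma_u\cap U_i|$ satisfy $\kappa m_u+d_u^2-\sum_it_i^2=o(1)$.*

*Proof.* By (5), $\int\min\{m^2,|m|\}=O(\rho)$. Hence $\int_S|m|=O(\sqrt{\rho|S|}+\rho)$ for every $S$, and in particular $p_u=d_u+O(\sqrt{\rho d_u}+\rho)$. Equation (7) gives $p_u<\tau$, so the degrees are bounded. The rest of (a) follows from (7) and $\tau=1+\kappa+o(1)$.

It follows that $w(\Gamma_u)=\kappa d_u+o(1)$, so (6) gives
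$$\tfrac12\operatorname{dist}(\Gamma_u,\Gamma_u)=-\kappa m_u+o(1).\tag{9}$$
Call $u$ *central* if $|m_u|\le\rho^{1/4}$. The other vertices have total measure $o(1)$. For central $u$, both $D_u$ and $\operatorname{dist}(\Gamma_u,\Gamma_u)$ are $o(1)$. If $S=\Gamma_u$ and $T$ are neighborhoods of central vertices, then
$$o(1)=\operatorname{dist}(T\cap S,T\setminus S)\ge2|T\cap S|\,|T\setminus S|-2D_u-o(1).$$
So either $|S\cap T|=o(1)$ or $|S\triangle T|=o(1)$. Sharing more than $1/2$ of a neighborhood is therefore an equivalence relation on central vertices. Let the $U_i$ be its classes.

Let $u\in U_i$. In $\int|\Gamma_u\cap\Gamma_z|\,dz=p_u=1+o(1)$, the central vertices $z\notin U_i$ contribute at most $(1+o(1))D_u$. Thus $|U_i|=1+o(1)$.

For vertices in different classes, the neighborhoods differ in measure $2+o(1)$. So for any vertex $u$, the left side of (9) equals $d_u^2-\sum t_i^2+o(1)$. This proves (c). For $u\in U_i$, it shows that all but $o(1)$ of $\Gamma_u$ lies in one class $U_{i'}$, which depends only on $i$. The symmetry of $W$ gives $i''=i$. $\square$

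We will also use the following count. Suppose that a normalized graphon consists of $n$ cliques of size $x=1+o(1)$ and a part whose mass and edge measure $e$ are both $j+o(1)$. Then $|\Omega|=e(W)$ gives $n(x-1)=o(1)$, and so
$$N=n+j+o(1).\tag{10}$$

## 4 Densities just below $1/k$

In this section we prove Theorem 1.2 for $1/\beta=k+r$. The main step shows that the structure is exact once $\kappa$ is asymptotically at least the excess.

**Lemma 4.1.** *In Lemma 3.3, suppose that $N\notin\mathbb N$ and $(1-o(1))\rho\le\kappa\le3/5$. Then eventually $W$ is the disjoint union of cliques of a common size $1+o(1)$ and a graphon whose mass and edge measure are both $1+o(1)$.*

*Proof.* Fix a small absolute constant $\delta>0$. Implied constants may depend on $\delta$.

Since $D\ge0$, part (a) gives $d\le1+o(1)$. So in (c), both $\kappa m_u$ and $d_u^2-\sum t_i^2$ are $o(1)$. Put
$$B=\{u:m_u\ge\delta\},\qquad J=\{u:d_u<\delta\}\subseteq B .$$
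Then $|B|=O(\rho)$. If $B\ne\emptyset$, then $\kappa=o(1)$, and at every vertex
$$w=m+o(1)=D+m^2+o(1).\tag{11}$$

Each $u\notin J$ has all but $o(1)$ of its neighborhood in one class $U_{i'}$, and we put $u$ in $V_i$. Then $U_i\subseteq V_i$ and $|V_i|=1+o(1)$. For $u\in V_i$ and $v\in V_j$,
$$e(\Gamma_u,\Gamma_v)=\begin{cases}d_ud_v+o(1)&\text{if } j=i',\\ o(1)&\text{otherwise.}\end{cases}\tag{12}$$
Call an edge between $V_i$ and $V_j$ *crossing* if $j\ne i'$. Let $M$ be the set of ordered non-adjacent pairs in $\bigcup_iV_i\times V_{i'}$.

**Claim 4.2.** *Both ends of every crossing edge lie in $B$.*

*Proof.* For a crossing edge $uv$, (8), (12) and $\kappa=\kappa d_v+o(1)$ give $d_v(1+d_u-\kappa)\le m_u+o(1)$. If $u\notin B$, then the left side is at least $1.3\delta$, while $m_u<\delta$. $\square$

**Claim 4.3.** *We have $|M|\le(1+3\delta)\rho$. If $J\neq\emptyset$, then $\int_Bm^2\le3\delta\rho$. In particular, $|J|\le4\delta\rho$.*

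*Proof.* Since $\int m=0$, we have $P-N=2\int m^2+\langle m,Wm\rangle$. Pairs meeting $B$ contribute $o(\rho)$ to the last term, because $|B|=O(\rho)$ and $\int_{\Gamma_u}|m|=o(1)$. The other pairs contribute at least $-(1+o(1))\int_{\Omega\setminus B}m^2$, because $d\le1+o(1)$. Therefore
$$\int D+2\int_Bm^2\le(1+o(1))\rho .\tag{13}$$

By (12), $\int D\ge\int_M(1-m_u-m_v-o(1))$. A vertex $u\notin J$ is the first entry of pairs in $M$ of measure $m_u+o(1)$. Hence $\int_Mm_u\le\delta|M|+\int_Bm^2+o(\rho)$. Now (13) gives $(1-2\delta-o(1))|M|\le(1+o(1))\rho$.

Let $z\in J$. By (6), $\kappa\le w(\Gamma_z)$. Bound $w$ by (7) outside $B$ and by (11) on $B$. Together with (13), this gives
$$(1-2\delta)\kappa\le\int D+\int_Bm^2+o(\rho)\le\rho-\int_Bm^2+o(\rho).$$
The remaining assertions follow from $\kappa\ge(1-o(1))\rho$. $\square$

**Claim 4.4.** *Let $X=V_i$ and $Y=V_{i'}$, and suppose that $\mu:=|M\cap(X\times Y)|\le|M|/2$. Then $\Gamma_u=Y$ for all $u\in X$, and $\Gamma_v=X$ for all $v\in Y$.*

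*Proof.* The hypothesis is symmetric in $X$ and $Y$. Let $u\in X$, and put
$$T=\Gamma_u,\qquad T'=T\setminus Y,\qquad A=Y\setminus T,\qquad\alpha=|T\cap Y|/|Y| .$$
We compare $T$ with a mixture of $Y\cup T'$ and $T'$. Expanding with the identity $|S\cap R||S\cup R|=|S||R|-|S\setminus R||R\setminus S|$, and using $\phi(T)=0$, we get
$$\alpha\,\phi(Y\cup T')+(1-\alpha)\,\phi(T')=\int\chi(z)\,dz .\tag{14}$$
Here, with $R=\Gamma_z$, $a=|(T\cap Y)\setminus R|$ and $b=|R\cap A|$,
$$\chi(z)=ab+|T'\triangle(R\setminus Y)|\cdot\big(\alpha|R\cap Y|-|R\cap T\cap Y|\big).$$
The last bracket equals both $a-\alpha|Y\setminus R|$ and $b-(1-\alpha)|R\cap Y|$. It is therefore at most $\min\{(1-\alpha)a,\alpha b\}$. It follows that
$$\chi(z)\le(1+o(1))\min\{(1-\alpha)|Y\setminus\Gamma_z|,\ \alpha d_z\}\quad(z\in X),\qquad \chi(z)\le3|A\cap\Gamma_z|\quad(z\notin X).\tag{15}$$

*Step 1: $X\cup Y$ avoids $B$.* Suppose that $u\in B$. Then $1-\alpha\ge\delta/2$, and $T'\subseteq B$ by Claim 4.2.

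For every $v$ we have $\operatorname{dist}(v,Y)=|\Gamma_v\triangle X|+o(1)$. So by (11), $\operatorname{dist}(v,Y)-w_v$ is at least $-o(1)$, and it equals $2d_v+o(1)$ when $v\in X\setminus Y$. As $\phi(Y)\ge0$, formula (6) gives
$$\phi(Y\cup T')\ge2\int_{T'\cap X}d-o(\rho),\qquad\phi(T')\ge\kappa-\int_{T'}m-o(\rho).$$
In (15), use the first term of the minimum on $X\setminus T'$ and the second on $X\cap T'$. Claim 4.2 also gives $e(A,\Omega\setminus X)\le|A||J|+|B|^2$. Then (14) yields
$$\kappa\le\int_{T'}m+\int_{X\setminus T'}|Y\setminus\Gamma_z|\,dz+3|J|+o(\rho)\le\mu+\int_{B'}m+4|J|+o(\rho),$$
where $B'=B\setminus(X\cup Y\cup J)$.

Each $z\in B'$ forms pairs of $M$ with a set of vertices outside $B$ of measure $m_z-o(1)$. These pairs occur in $M$ in both orders, and none lies in $X\times Y$. Hence $2\int_{B'}m\le|M|-\mu+o(\rho)$. We obtain $\kappa\le\frac34|M|+4|J|+o(\rho)$, which contradicts Claim 4.3 and $\kappa\ge(1-o(1))\rho$.

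*Step 2: $X\times Y$ is complete.* By Step 1 and Claim 4.2, $T'\subseteq J$ and $e(A,\Omega\setminus X)\le|A||J|$. Since $w\le\tau\le2$, we have $\phi(T')\ge\kappa-2|J|$. So (14) and (15) give
$$(1-\alpha)(\kappa-2|J|)\le(1+o(1))(1-\alpha)(\mu+3|J|).$$
By Claim 4.3, this forces $\alpha=1$.

*Step 3: no edge joins $X\cup Y$ to $J$.* Let $v\in Y$. Every walk counted by $D_v$ now visits $J$. Thus $D_v\le4|J|$, and $w_v\le2\kappa$ by (7).

Suppose that $z\in J$ is adjacent to $v$, and put $S=\Gamma_z\setminus Y$. Vertices of $S\setminus J$ have no neighbors in $X$, so (8) gives
$$|X|\,|S\setminus J|\le\operatorname{dist}(v,\Gamma_z)\le2\kappa .$$
Hence $|S|\le3\kappa$. By (11), Claim 4.3 and the Cauchy–Schwarz inequality,
$$w(\Gamma_z)\le2\delta\kappa+\int_Sm+o(\kappa)\le5\delta\kappa+\sqrt{9\delta\kappa\rho}+o(\kappa)<\kappa .$$
This contradicts (6). $\square$

At most one class fails the hypothesis of Claim 4.4. The other classes form clique components. These have a common size, since $q$ is strictly increasing near 1.

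Suppose that no class fails it. A vertex $z\in J$ would then satisfy $\kappa\le w(\Gamma_z)\le2|J|$, which is false. So $W$ is a union of equal cliques and $N\in\mathbb N$, a contradiction. Thus exactly one class fails it, and this class together with $J$ is the remaining part. $\square$

To apply Lemma 4.1 we need the slope of the candidate profile. For this we use a rough estimate on $H$.

**Lemma 4.5.** *For $0<\gamma<\gamma'\le1/2$, we have $0\le H(\gamma')-H(\gamma)\le O(\gamma'^{3/2})(\gamma'-\gamma)$.*

*Proof.* The function $F(tW)=2t^3P-t^4C$ is non-decreasing on $[0,1]$, which gives the lower bound.

Let $W$ be extremal with mass 1 and density $\gamma$. Since $p\le d$,
$$\int d^2=\int p\le\Big(\int p^2\Big)^{1/2}\le P^{1/2}\le H(\gamma)^{1/2}=O(\gamma^{3/2}).$$
Pass to $W+t(1-W)$ with $t=(\gamma'-\gamma)/(1-\gamma)$. This does not decrease $C$, and it increases $P$ by at most $t(\gamma^2+2\int d^2)+3t^2\gamma+t^3$. $\square$

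**Proof of Theorem 1.2 for $1/\beta=k+r$.** Put $\theta=1-1/k\ge1/2$. Take $k-1$ cliques of size $1-\xi$ and the complement of an extremal graphon of mass 1 and density $\gamma$. For the union to have density $1/(k+r)$, the density $\gamma$ and the average degree $\bar d$ must be
$$\gamma=\theta\xi^2+\frac{r(1-\theta\xi)^2}{1+r/k},\qquad\bar d=\frac{1-\theta\xi}{1+r/k}.\tag{16}$$
By (3), the excess after normalization is
$$G(r,\xi)=k(1+r/k)^4-k-r+\bar d^{-4}\big(6\theta\xi^2-4\theta(1+\theta)\xi^3+\theta(1+\theta+\theta^2)\xi^4-2\gamma+H(\gamma)\big).$$
By (4),
$$G=G_0+\bar d^{-4}\gamma^4E(1/\gamma),\tag{17}$$
where $G_0$ is obtained by writing $\gamma^3$ in place of $H(\gamma)$. The function $G_0$ is rational in $r$, $\xi$ and $1/k$, and its derivatives near $r=\xi=0$ are bounded uniformly in $k$. Its Taylor expansion is
$$G_0(r,\xi)=r+4\theta\xi(\xi-r)+O(r^3+|\xi|^3).$$

Fix a small absolute constant $\xi_0$, and let $G(r)$ and $G_0(r)$ denote the minima over $|\xi|\le\xi_0$. For small $r$ we have $\partial_\xi^2G_0\ge3$ in this range. So every minimizer of $G(r,\cdot)$ has $\xi=r/2+O(r^2)$ and $\gamma=r+O(r^2)$, and
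$$G(r)=G_0(r)+O(r^4)=r-\theta r^2+O(r^3)\le r .\tag{18}$$
Let $|r'-r|\le r^2$. Use a minimizer for each of $r,r'$ as a competitor for the other. By Lemma 4.5 this gives
$$G(r')-G(r)=\big(1-2\theta r+O(r^{3/2})\big)(r'-r).\tag{19}$$

Clearly $E(k+r)\le G(r)$. For a small $\varepsilon$, consider on $[0,20\varepsilon]$ the continuous function
$$\Psi(r)=G(r)-E(k+r)-1.1\max\{r-\varepsilon,0\}.$$
Let $r$ be an interior local maximum of $\Psi$, and let $W$ be any normalized extremal graphon of mass $N=k+r$. By (19), Lemma 3.2 applies with
$$\lambda_-=-0.1-O(r),\qquad\lambda_+=1-2\theta r+O(r^{3/2}).$$
Put $\rho=\theta r+E(N)/k$. Since $E(N)\le r$, we have $\max\{E(N),r/2\}\le\rho\le r$. Also $\rho-O(r^{3/2})\le\kappa\le3/5$.

If $\varepsilon$ is a sufficiently small absolute constant, Lemma 4.1 and (10) now show that $W$ consists of $k-1$ equal cliques and one further part. That part is extremal, so $W$ is one of the graphons above, with $|\xi|\le\xi_0$. Hence $E(k+r)=G(r)$ and $\Psi(r)\le0$.

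As $\Psi(0)=0$ and $\Psi(20\varepsilon)<0$, we conclude that $\Psi\le0$ everywhere. Thus $E(k+r)=G(r)$ for all $r\le\varepsilon$. Every $r\in(0,\varepsilon)$ is then a local maximum of $\Psi$, so every extremal graphon has the stated form. Each term in (1) is the value of a construction, so (1) follows. The expansion in (i) is (18). $\square$

## 5 Densities just above $1/k$

In this section $1/\beta=k-r$ with $k\ge3$. We now put
$$\theta=1-\frac2k,\qquad\xi_r=\sqrt{\frac r{2+2\theta}} .$$
On this side crossing edges do occur. We show that they are confined to two classes.

**Lemma 5.1.** *Consider a sequence of graphons as in Lemma 3.2, with $N=k-r$, $0<r\to0$, $E(N)\le3r$ and $0.3\le\kappa\le2-5.9\,\theta\xi_r$. Then eventually $W$ is the disjoint union of $k-2$ cliques of size $x=1+o(1)$ and a graphon of mass $s=2+o(1)$, where $s\le2x$.*

*Proof.* Apply Lemma 3.3(c) to a vertex $u$ of degree $d$. As $\sum t_i^2\le\min\{d^2,d+o(1)\}$, we get $1-o(1)\le d\le2+o(1)$. Now (c) reads
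$$(2-\kappa)(d-1)+\Big(1+(d-1)^2-\sum t_i^2\Big)=o(1).$$
Both terms are at least $-o(1)$, so both are $o(1)$. In particular, the largest $t_j$ is $1+o(1)$. Put $u$ in $V_i$ if this largest value is $t_{i'}$, breaking ties by index.

The sets $V_i\supseteq U_i$ partition $\Omega$, and $x_i:=|V_i|=1+o(1)$. For $u\in V_i$ put
$$a_u=|V_{i'}\setminus\Gamma_u|=o(1),\qquad b_u=|\Gamma_u\setminus V_{i'}| .$$

Suppose that $\kappa$ stays away from 2 along a subsequence. Then $b_u=o(1)$ for all $u$. So $g=-\kappa+o(1)$ on each $V_i\times V_{i'}$, and $g=2-\kappa+o(1)$ elsewhere. By (8), $W$ is a union of cliques. They are equal because $q'(1)=2-\kappa+o(1)$, and this contradicts $N\notin\mathbb N$.

Hence $\kappa\to2$ and $\tau\to3$. Since $q(1)=-E(N)/N\le0$, we can write
$$q(t)=(t-x)(t-y)(t+x+y),\qquad y\le1\le x,\qquad\eta:=x-y=o(1).$$

**Claim 5.2.** *We have $\eta>0$ and $N(x-1)\le1.1\eta$.*

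*Proof.* From $q(1)=-E(N)/N$ and $q'(1)=2-\kappa-E(N)/N$ we get
$$N(x-1)(1-y)\le(1+o(1))r,\qquad(1-y)-(x-1)\ge1.96\,\theta\xi_r .$$
In particular $\eta>0$. If $N(x-1)>1.1\eta$, then $k(x-1)>2(x-1)+2.15\,\theta\xi_r$, that is, $k(x-1)>2.15\,\xi_r$. It follows that $1-y>(1+0.96\theta)\xi_r\ge0.98(1+\theta)\xi_r$. Then $k(x-1)(1-y)>1.05r$, a contradiction. $\square$

Put
$$c_i=\int_{V_i}b_u\,du=o(1),\qquad \mu_i=\int_{V_i}a_u\,du,\qquad c=\sum_ic_i,$$
$$\bar c_i=\frac{c_i+c_{i'}}2,\qquad \bar x_i=\frac{x_i+x_{i'}}2,\qquad s_i=x-\bar x_i .$$
If $(u,v)\in V_i\times V_{i'}$ and $b_u,b_v\le1/10$, then $g(u,v)\le1.21+2.2-2-3+o(1)<0$, so $uv$ is an edge. Consequently
$$\mu_i=o(\bar c_i),\qquad\text{and}\qquad a_u\le10c\ \text{ whenever }b_u\le1/10.\tag{20}$$

Let $uv$ be a crossing edge, with $u\in V_i$, $v\in V_j$ and $j\ne i'$. Write
$$g(u,v)+\tau=d_ud_v+e(\Gamma_u,\Omega\setminus\Gamma_v)+e(\Gamma_v,\Omega\setminus\Gamma_u).$$
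In the last two terms, count only the edges in $V_{i'}\times V_i$ and in $V_{j'}\times V_j$, respectively. Then (8) gives
$$g_{ij}+(1-o(1))\big(|\Gamma_u\setminus(V_{i'}\cup V_j)|+|\Gamma_v\setminus(V_{j'}\cup V_i)|\big)\le O(a_u+a_v+\mu_i+\mu_j),\tag{21}$$
where $g_{ij}=x_{i'}x_{j'}+x_ix_{i'}+x_jx_{j'}-\tau=o(1)$. In particular, $\Gamma_u\subseteq V_{i'}\cup V_j$ and $\Gamma_v\subseteq V_{j'}\cup V_i$, up to measure $o(1)$.

**Claim 5.3.** *For every $i$, we have $x_i-x_{i'}=O(\bar c_i)$ and $s_i(\eta-s_i)=(1+o(1))\bar c_i$. Moreover, $0\le s_i\le\eta$, $\sum s_i\le1.2\eta$ and $c=O(\eta^2)$.*

*Proof.* Integrate $\phi(\Gamma_u)=0$ over $u\in V_i$. The first two terms of $\phi$ give $\kappa x_i-\tau(x_ix_{i'}+c_i-\mu_i)$.

For $z\in V_i$, the integrand $|\Gamma_u\cap\Gamma_z||\Gamma_u\cup\Gamma_z|$ equals
$$x_{i'}^2+x_{i'}(b_u+b_z)+O(a_u+a_z+b_ub_z).$$
This contributes $x_i^2x_{i'}^2+2c_i+o(\bar c_i)$.

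For $z\notin V_i$, we count walks $u,v,z$ with weight $|\Gamma_u\cup\Gamma_z|$. If $v\in V_{i'}$, then $vz$ is crossing, and such pairs have measure $c_{i'}$. Otherwise $uv$ is crossing, and such pairs have measure $c_i$. Fix this crossing edge. By the remark after (21), the remaining vertex ranges over a set of measure $1+o(1)$, and the weight is $2+o(1)$ for all but $o(1)$ of this set. So the contribution is $(2+o(1))(c_i+c_{i'})$.

Altogether,
$$\kappa+x_{i'}(x_ix_{i'}-\tau)=-c_i-2c_{i'}+o(\bar c_i).$$
Subtracting the same equation for $i'$ gives $x_i-x_{i'}=O(\bar c_i)$. Adding the two equations gives $q(\bar x_i)=-(3+o(1))\bar c_i$. This is the stated formula for $s_i(\eta-s_i)$, and it implies $0\le s_i\le\eta$.

Finally, $c\le(1+o(1))\eta\sum s_i$, and so
$$N(x-1)=x|\Omega|-e(W)=\sum\bar x_is_i-(1+o(1))c=(1+o(1))\sum s_i .$$
Claim 5.2 completes the proof. $\square$

**Claim 5.4.** *If crossing edges join $V_i$ and $V_j$, then $\eta-s_j\le(1+o(1))s_i+O(c)$.*

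*Proof.* Since $\tau=x^2+xy+y^2$, Claim 5.3 gives
$$g_{ij}=\bar x_i^2+\bar x_i\bar x_j+\bar x_j^2-\tau+O(c)=(3+o(1))(\eta-s_j)-(3+o(1))s_i+O(c).$$
So it suffices to prove $g_{ij}\le O(c)$. Take a crossing edge $uv$ with $u\in V_i$ and $v\in V_j$. If $b_u,b_v\le1/10$, this follows from (20) and (21). By symmetry we may therefore assume $b_u>1/10$.

Let $\phi_0$ be defined like $\phi$, with $\Gamma_z$ replaced by $V_{l'}$ for each $z\in V_l$. On sets of bounded measure, $\phi_0=\phi+O(c)\ge-O(c)$. With $t_l=|S\cap V_l|$, formula (6) gives
$$\phi_0(S)=\kappa-\sum_lt_l(\tau-x_lx_{l'})+\sum_{l<h}t_lt_h(x_{l'}+x_{h'}).$$
For $S=\Gamma_u$ we have $t_{i'}=1-o(1)$ and $t_j\ge1/10-o(1)$. So $\phi_0$ is increasing in every other $t_l$, and $\phi_0(\Gamma_u\cap(V_{i'}\cup V_j))\le O(c)$.

As $\phi_0$ is multilinear, this value is a convex combination of the values at $\emptyset$, $V_{i'}$, $V_j$ and $V_{i'}\cup V_j$. The last has weight at least $0.09$. Hence
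$$\phi_0(V_{i'})+x_jg_{ij}=\phi_0(V_{i'}\cup V_j)\le O(c),$$
and so $g_{ij}\le O(c)$. $\square$

Form a weighted graph on the indices, in which a pair $i\ne l$ has weight $\frac12\big(e(V_i,V_{l'})+e(V_l,V_{i'})\big)$. It is invariant under the involution, and the weighted degree of $i$ is $\bar c_i$. By Claim 5.4, each edge $il$ has $s_i+s_l\ge(1-o(1))\eta$. Since $\sum s_i\le1.2\eta$, there is no triangle and there are no two disjoint edges. So the edges form a star.

Suppose that the star has center $0$ and at least two leaves, $1$ and $2$. Then $s_1,s_2\le0.21\eta$, and $c=2\bar c_0=O(\eta(\eta-s_0))$. Claim 5.4 gives $s_1,s_2\ge(1-o(1))(\eta-s_0)$. By Claim 5.3,
$$1.5\,\eta(\eta-s_0)\le\bar c_1+\bar c_2\le\bar c_0\le(1+o(1))\,\eta(\eta-s_0).$$
This is impossible, since $\bar c_0>0$. So there is at most one edge.

By (20) and Claim 5.3, every isolated index gives a clique component of size $x$ or $y$. If there is no edge, then at most one clique has size $y$. This contradicts either $N\notin\mathbb N$ or Theorem 1.1. So there is exactly one edge $il$.

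All other indices $h$ have $s_h<\eta$, so they give cliques of size $x$. The remaining part $V_i\cup V_l$ has mass $\bar x_i+\bar x_l\le2x$. By (10), there are $k-2$ cliques. $\square$

**Proof of Theorem 1.2 for $1/\beta=k-r$.** Take $k-2$ cliques of size $1+\xi$, where $0\le\xi\le\xi_0$ for a small absolute constant $\xi_0$. Add an extremal graphon of mass 2 and edge measure $2+b$. For the union to have density $1/(k-r)$, we need
$$b=\frac{r(1+\theta\xi)^2}{1-r/k}-2\theta\xi^2,\qquad\bar d=\frac{1+\theta\xi}{1-r/k}.$$
By Section 4 with $k=2$ and the symmetry of $I$, the last part has
$$F=16H(1/2+b/4)=2+4b+2|b|+\omega(b).$$
Here $\omega(0)=0$, and by (19) the function $\omega$ has Lipschitz constant $O(t)$ on $[-t,t]$. The excess after normalization is
$$G(r,\xi)=k(1-r/k)^4-k+r+\bar d^{-4}\big(12\theta\xi^2+8\theta(1+\theta)\xi^3+2\theta(1+\theta+\theta^2)\xi^4+4b+2|b|+\omega(b)\big).$$
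Expanding, and using $r=2(1+\theta)\xi_r^2$, we find
$$G(r,\xi)=3r-8\theta r\xi_r+8\theta(1+\theta)(\xi-\xi_r)^2(\xi+2\xi_r)+4\bar d^{-4}\max\{-b,0\}+O(r^2+\xi^4).$$
So every minimizer has $\xi=\xi_r+O(r^{3/4})$ and $b=(1+o(1))r/(1+\theta)$. The minimum is
$$G(r)=3r-8\theta r\xi_r+O(r^2)\le3r .$$
As in (19), the difference quotients of $G$ near $r$ are $3-12\theta\xi_r+O(r^{3/4})$.

Now put $\Psi(r)=G(r)-E(k-r)-3.3\max\{r-\varepsilon,0\}$ on $[0,20\varepsilon]$. At an interior local maximum, Lemma 3.2 applies with
$$\lambda_-=-3+12\theta\xi_r-O(r^{3/4}),\qquad\lambda_+=0.3+o(1).$$
For small $\varepsilon$ this gives $0.3\le\kappa\le2-5.9\,\theta\xi_r$. By Lemma 5.1, every extremal graphon at this density belongs to the family above, so $\Psi(r)\le0$.

Exactly as in Section 4, we conclude that $E(k-r)=G(r)$ for all $r<\varepsilon$, and that every extremal graphon belongs to the family. The complement of its last part is extremal, with density $\gamma=1/2-b/4$. This gives (1) and (ii). $\square$

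## 6 Nested constructions

In this section we prove Theorem 1.3 and Corollary 1.4. We return to the notation of Section 4, so $\theta=1-1/k$.

The optimal $\gamma$ in (1) might jump as $\beta$ varies, so we must show that the densities we want are not skipped. We do this by carrying a supporting parabola through the recursion. Call a pair $(N,a)$ with $0\le a\le1$ *$L$-supported* if
$$E(N')\ge E(N)+a(N'-N)-L(N'-N)^2\qquad\text{for all }N'\ge1 .$$

**Lemma 6.1.** *For every $L>0$ there are $K$ and $L'$ such that the following holds for all $k\ge2$. On the $L$-supported pairs with $N\ge K$ there is a continuous map $(N,a)\mapsto(r^*,a^*)$ such that:*

*(i) $|r^*-1/N|\le3/N^2$, and $r^*$ determines $(N,a)$;*

*(ii) every extremal graphon of density $1/(k+r^*)$ has $\gamma=1/N$ in Theorem 1.2;*

*(iii) the pair $(k+r^*,a^*)$ is $L'$-supported.*

*Proof.* Implied constants may depend on $L$. Put $h=1/N$ and
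$$\pi(\gamma)=\gamma^4E(N)+a\gamma^3(1-N\gamma)-L\gamma^2(1-N\gamma)^2 .$$
By assumption $\pi(\gamma)\le\gamma^4E(1/\gamma)$, with equality at $\gamma=h$. So by (17), the smooth function
$$\widetilde G=G_0+\Pi,\qquad\Pi=\bar d^{-4}\pi(\gamma),$$
satisfies $\widetilde G\le G$, with equality where $\gamma=h$.

Work in the box $|r-h|\le5h^2$, $0\le\xi\le h$. For these $r$, it contains all minimizers of $G(r,\cdot)$. By (16), we have $|\gamma-r|\le3h^2$ and $\partial_\xi\gamma=O(h)$ in the box. Also $\pi=O(h^4)$, $\pi'=O(h^2)$ and $\pi''=O(1)$ there. Hence the second derivatives of $\Pi$ are bounded, and $\partial_r\Pi$, $\partial_\xi\Pi$ and $\partial_\xi^2\Pi$ are all $O(h^2)$.

It follows that $\widetilde G(r,\cdot)$ is strictly convex. Its minimizer $\xi(r)=r/2+O(h^2)$ is smooth, with $\xi'(r)=O(1)$. The function $\gamma(r,\xi(r))$ has derivative $1+O(h)$, so it equals $h$ at a unique $r^*$, and $|r^*-h|\le3h^2$. Put
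$$a^*=\partial_r\widetilde G(r^*,\xi(r^*))=1-2\theta r^*+O(h^2)\in[0,1].$$
Both $r^*$ and $a^*$ depend continuously on $(N,a)$.

For $\xi\ne\xi(r^*)$ in the box,
$$G(r^*,\xi)\ge\widetilde G(r^*,\xi)>\widetilde G(r^*,\xi(r^*))=G(r^*,\xi(r^*)).$$
This proves (ii), and shows that $r^*$ determines $\xi(r^*)$ and $N$. At this point the equation $\partial_\xi\widetilde G=0$ is linear in $a$, with coefficient $-\bar d^{-4}h^2\partial_\xi\gamma$. Since $\partial_\xi\gamma=-\theta r^*+O(h^2)\ne0$, it determines $a$. This proves (i).

For (iii) we must show that
$$E(k+r)\ge E(k+r^*)+a^*(r-r^*)-L'(r-r^*)^2 .\tag{22}$$
If $|r-h|\le5h^2$, then $E(k+r)\ge\widetilde G(r,\xi(r))$. The right side has bounded second derivative, and at $r^*$ it has value $E(k+r^*)$ and slope $a^*$. This gives (22).

For the other $r\in[0,\varepsilon]$, we have $|r-r^*|\ge2h^2$ and $E(k+r)\ge G_0(r)$. The function $G_0(r)$ has bounded second derivative, and
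$$G_0(r^*)=E(k+r^*)+O(h^4),\qquad G_0'(r^*)=a^*+O(h^2).$$
This again gives (22).

In particular, the right side of (22) is at most $E(k)=0$ at $r=0$, so it is negative for $r<0$. It is also negative for $r\ge\varepsilon$ once $L'$ is large. As $E\ge0$, the proof is complete. $\square$

**Proof of Theorem 1.3.** We may assume that $\varepsilon$ is so small that (18) gives $E(k+r)\ge r/2$ for $0\le r\le\varepsilon$. Then the pairs $(k_\ell,a)$ with $0\le a\le1/2$ are all $(1/\varepsilon)$-supported. The extremal graphons of density $1/k_\ell$ have type $(k_\ell)$.

Apply Lemma 6.1 successively with $k=k_{\ell-1},\dots,k_0$. This is possible if $K$ is large in terms of $\ell$. By part (ii) and Theorem 1.2, all extremal graphons at the final density have type $(k_0,\dots,k_\ell)$. By part (i), this density is a continuous injective function of $a\in[0,1/2]$, and it satisfies $1/\beta=k_0+1/k_1+O(k_1^{-2})$. Its range is the required interval. $\square$

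**Proof of Corollary 1.4.** Let $j$ be large and put $\gamma=1/j$. Among graphons of mass 1 and type $(k,j)$, the density is a quadratic function of the clique size $x$. It is smallest for the regular graphon, where $x=(1-\gamma)s$ and the density is $\beta_j=(k+1/(j-1))^{-1}$.

On the interval from Theorem 1.3 we have $x/s=1-\xi>1-\gamma$. So $x$ is the larger root, and (3) gives (2).

The right side of (2) is analytic for $\beta>\beta_j$. At the regular graphon $d\beta/dx=0$, while
$$\frac{dF}{dx}=-4(k-1)s^3\gamma(1-\gamma)(1-2\gamma)\ne0 .$$
Hence the derivative of the right side of (2) is unbounded as $\beta\downarrow\beta_j$. By the identity theorem, $I$ cannot be analytic on the whole closed segment from $\beta_j$ to an interior point of that interval. As $j\to\infty$, these segments lie in $(1/(k+1),1/k)$ and converge to $1/k$. $\square$

## References

[1] J. Balogh, B. Lidický and H. Luo. Local maximum of inducibility profiles, 2026. arXiv:2605.15021.

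[2] J. Balogh, B. Lidický, D. Mubayi, F. Pfender and J. Volec. Semi-inducibility of some small graphs, 2026. arXiv:2601.03433.

[3] A. Basit, B. Granet, D. Horsley, A. Kündgen and K. Staden. The semi-inducibility problem, 2025. arXiv:2501.09842.

[4] L. Bodnár and O. Pikhurko. Semi-inducibility of 4-vertex graphs, 2025. arXiv:2510.24336.

[5] J. Deng. The semi-inducibility of the blue–blue–red path on four vertices, 2026. arXiv:2607.27911.

[6] J. Deng and J. Hou. Fixed-density profiles for the semi-induced 4-vertex star, 2026. arXiv:2606.23351.

[7] X. Liu, D. Mubayi and C. Reiher. The feasible region of induced graphs. *J. Combin. Theory Ser. B*, 158:105–135, 2023.

[8] L. Lovász and M. Simonovits. On the number of complete subgraphs of a graph II. In *Studies in Pure Mathematics*, pages 459–495. Birkhäuser, 1983.

[9] L. Lovász and B. Szegedy. Limits of dense graph sequences. *J. Combin. Theory Ser. B*, 96:933–957, 2006.

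[10] O. Pikhurko and A. Razborov. Asymptotic structure of graphs with the minimum number of triangles. *Combin. Probab. Comput.*, 26:138–160, 2017.

[11] A. Razborov. On the minimal density of triangles in graphs. *Combin. Probab. Comput.*, 17:603–618, 2008.

[12] C. Reiher. The clique density theorem. *Ann. of Math.*, 184:683–707, 2016.

[13] I. M. Wanless. Maximising the permanent and complementary permanent of (0,1)-matrices with constant line sum. *Discrete Math.*, 205:191–205, 1999.
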